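# Automorphic forms on the ball quotient of plane quartics with level two structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondō found 15 meromorphic automorphic forms that map the level two ball quotient of plane quartics birationally into $\mathbb P^{14}$. We show that they generate the whole algebra of forms with poles on the hyperelliptic locus. We then determine the algebra of holomorphic forms. It is generated by 84 explicit forms of weight 4, which embed the Baily–Borel compactification in $\mathbb P^{83}$ as a projectively normal variety of degree 9760.

## 1. Introduction

### Notation

We follow [K]. Let $N=U\oplus U(2)\oplus D_4^{2}$ and $L=N\oplus A_1^{2}$. Let $\rho$ be Kondō's isometry of order 4, which preserves both summands. Let $\widehat B$ be the cone $\langle\omega,\bar\omega\rangle>0$ in the $i$-eigenspace of $\rho$. Then $B=\widehat B/\mathbb C^*$ is a 6-dimensional ball.

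Let $\Gamma$ be the centralizer of $\rho$ in $\mathrm O(L)$, and let $\tilde\Gamma$ be the kernel of its action on $A=L^*/L$. Put
$$W=\Gamma/\tilde\Gamma\cong\mathbb Z/2\times \mathrm{Sp}_6(\mathbb F_2),\qquad \Gamma'=\langle\tilde\Gamma,\rho\rangle,\qquad X=B/\Gamma'.$$
Write $X^*$ for the Baily–Borel compactification of $X$.

A vector $r\in L$ of norm $-2$ defines a *mirror* $r^\perp$. The mirror is *hyperelliptic* if $r/2\in L^*$, and *nodal* otherwise. The complement of all mirrors in $X$ is the moduli space of smooth plane quartics with level two structure. A superscript $\circ$ denotes the complement of the hyperelliptic mirrors only.

We study two algebras.

* $M_k$ is the space of $\tilde\Gamma$-invariant holomorphic functions on $\widehat B$ that are homogeneous of degree $-k$. These are the holomorphic forms of weight $k$. They vanish for odd $k$, and $\bigoplus_k M_{4k}$ is the algebra of all automorphic forms for $\Gamma'$.
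* $S_n$ is the space of $\tilde\Gamma$-invariant holomorphic functions on $\widehat B^\circ$ that are homogeneous of degree $-2n$. Put $S=\bigoplus_n S_n$.

### Previous results

Kondō [K, Theorem 11.1] constructed 135 forms $F_\Lambda\in S_1$ spanning a 15-dimensional space. He proved that they define a birational map $\varphi$ from $X$ to Coble's *Göpel variety* $G\subset\mathbb P^{14}$.

Colombo, van Geemen and Looijenga [CGL] showed that Coble's covariants separate the points of the marked GIT compactification. They left open whether this linear system is complete. Ren, Sam, Schrader and Sturmfels [RSSS] found the equations and Hilbert series of $G$ and showed that it is arithmetically Gorenstein. Freitag and Salvati Manni [FS] corrected their proof.

At level one, Looijenga [L] identified the meromorphic forms with invariants of ternary quartics, and Artebani [Ar] extended the period map to a blow-up of the GIT quotient. For cubic surfaces, Allcock and Freitag [AF] embedded the Baily–Borel compactification by automorphic forms.

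### New results

**Theorem A.** *The algebra $S$ is generated by the forms $F_\Lambda$. The variety $G$ is projectively normal, and $\varphi$ is an open immersion on $X^\circ$. It extends to an isomorphism from the marked GIT compactification, which is Looijenga's compactification $\operatorname{Proj}S$, onto $G$. In particular, Coble's linear system is complete.*

The map $\varphi$ cannot embed all of $X$, because it contracts the hyperelliptic divisors to 36 points of $G$. Our main result gives an embedding of all of $X^*$.

**Theorem B.**

1. *The algebra $\bigoplus_k M_{4k}$ is generated by $M_4$, and*
$$\sum_k\dim M_{4k}\,t^k=\frac{1+77t+1414t^2+4431t^3+3318t^4+504t^5+15t^6}{(1-t)^7}.$$
*Hence $M_4$ embeds $X^*$ in $\mathbb P^{83}$ as a projectively normal variety of degree $9760$.*
2. *The space $M_4$ consists of the quadrics through the 36 points. It is an irreducible $\mathrm{Sp}_6(\mathbb F_2)$-module, spanned by the orbit of a form $F_{\Lambda}F_{\Lambda'}F_{\Lambda''}/F_{\Lambda'''}$ that vanishes only on mirrors.*
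3. *The period map $\varphi^{-1}$ extends to a morphism from the blow-up of $G$ at the 36 points onto $X^*$. Each exceptional divisor is $(\mathbb P^1)^8/\!/\mathrm{SL}_2$ and maps isomorphically onto the closure of a hyperelliptic divisor.*

Part 3 gives the extension over the hyperelliptic locus proposed in [K, Remark 11.2], with $G$ in place of the space of seven points.

**Theorem C.** *For $n\ge1$, the space $M_{2n}$ is the image in $S_n$ of the polynomials of degree $n$ with multiplicity at least $n/2$ at the 36 points. Moreover*
$$\sum_n\dim M_{2n}t^n=\frac{1+8t+36t^2+85t^3+36t^4+8t^5+t^6}{(1-t)^7}-36(t+t^2)\frac{1+8t^2+22t^4+8t^6+t^8}{(1-t^2)^7}+21t .$$
*The algebra $\bigoplus_k M_k$ of forms for $\tilde\Gamma$ is generated in weights $4$, $6$ and $10$.*

In weights $2,4,6,8,10,12$ the dimensions are $0,\ 84,\ 105,\ 1981,\ 3990,\ 16569$. We do not decide whether generators of weight 10 are needed in Theorem C.

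The main idea is that the 36 points are equiangular lines in $\mathbb R^{15}$. Generation statements then follow from sum-of-squares identities, in the spirit of the vanishing arguments of Bochner and Garland. We use no machine computation, although the cited result (F4) below was proved with one.

## 2. Results used

**(F1) Kondō's forms** ([K, §§7–10], especially 8.6, 8.7, 10.11 and 10.12).

Write $A=A_N\oplus\langle\alpha_1,\alpha_2\rangle$, where the $\alpha_i$ are the halves of the generators of $A_1^2$. Put $\kappa=\alpha_1+\alpha_2$. The quadratic space $A_N\cong\mathbb F_2^6$ has a hyperbolic basis $e_1,f_1,e_2,f_2,e_3,f_3$. We write $u\cdot u'\in\mathbb F_2$ for its bilinear form.

The *class* of a nodal mirror $r^\perp$ is $(r+\rho r)/2\in A$. It is one of the 63 vectors of norm 1 other than $\kappa$. A general vector of a nodal mirror has stabilizer of order 4 in $\Gamma$ and of order 2 in $\tilde\Gamma$.

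The *class* of a hyperelliptic mirror is $r/2$ modulo $\kappa$. These are the 36 classes $\alpha_1+u$, with $u\in A_N$ isotropic or zero. The hyperelliptic mirrors form one $\Gamma$-orbit [K1].

The forms $F_\Lambda$ are indexed by the maximal totally isotropic subspaces $\Lambda\subset A$. They span an irreducible, faithful, 15-dimensional representation of $W$, defined over $\mathbb R$. On $B$, the form $F_\Lambda$ has

* order $2$ along the nodal mirrors with class in $\langle\Lambda,\kappa\rangle$;
* order $-2$ along the hyperelliptic mirrors with class orthogonal to $\Lambda$;
* order $2$ along the other hyperelliptic mirrors.

It has no other zeros or poles. Each nodal class lies in 15 of the spaces $\langle\Lambda,\kappa\rangle$. The three subspaces containing a given totally isotropic plane satisfy $F_\Lambda\pm F_{\Lambda'}\pm F_{\Lambda''}=0$. Finally, put $F_j=F_{\Lambda_j}$, where
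$$\begin{aligned}
\Lambda_1&=\langle e_1,e_2,e_3\rangle,&\Lambda_2&=\langle e_1,f_2,f_3\rangle,&\Lambda_3&=\langle e_1,e_2+f_3,f_2+e_3\rangle,\\
\Lambda_4&=\langle e_1,e_2,f_3\rangle,&\Lambda_5&=\langle e_1,f_2,e_3\rangle,&\Lambda_6&=\langle e_1,e_2+e_3,f_2+f_3\rangle.
\end{aligned}$$
Then $F_1F_2F_3$ is a constant multiple of $F_4F_5F_6$.

**(F2) The period map** ([K1], [L], [Ar]).

Let $R$ be the ring of $\mathrm{SL}_3$-invariants of ternary quartics $f$. The periods of the residue 2-form on $t^4=f$ identify the stable locus of $\operatorname{Spec}R$ with $\widehat B^\circ/\Gamma$. The complement of the stable locus has codimension at least 2. Singular stable quartics correspond to the nodal mirrors.

Replacing $f$ by $\lambda f$ multiplies the periods by $\lambda^{-3/4}$. We therefore give an invariant of degree $3k$ in the coefficients the degree $2k$. Since $R$ is normal, $R=S^W$.

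**(F3) Shioda's series** [Sh].

In this grading the Hilbert series of $R$ is
$$\frac{n_R(t)}{\prod_{d\in\{2,4,6,8,10,12,18\}}(1-t^d)},$$
where $n_R$ is a polynomial with $\deg n_R=50$ and $n_R(1)=50$.

**(F4) The Göpel ring** ([K, Theorem 11.1], [RSSS, Theorem 5.1], [FS]).

The subring $T=\mathbb C[F_\Lambda]\subset S$ is the homogeneous coordinate ring of $G$. It is Gorenstein, with Hilbert series
$$(1+8t+36t^2+85t^3+36t^4+8t^5+t^6)/(1-t)^7.$$
In particular $\deg G=175$ and $\omega_T\cong T(-1)$.

**(F5) Eight points on the line** ([HMSV], [K2, §§3–4]).

Let $D$ be the graded ring of $(\mathbb P^1)^8/\!/\mathrm{SL}_2$. It is generated by the products $(ij)(kl)(mn)(op)$ attached to perfect matchings. Its Hilbert series is $(1+8t+22t^2+8t^3+t^4)/(1-t)^6$.

The $\mathfrak S_8$-module $D_1$ is irreducible of dimension 14. The module $\operatorname{Sym}^2D_1$ is multiplicity free, with constituents of dimensions $1,20,14,56,14$. One of the 14-dimensional constituents generates the ideal of relations.

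Define $B_N,\Gamma_N,\tilde\Gamma_N$ from $N$ as above. Then $\Gamma_N/\tilde\Gamma_N=\mathrm O(A_N)\cong\mathfrak S_8$. The Baily–Borel compactification of $B_N/\tilde\Gamma_N$ is equivariantly isomorphic to $\operatorname{Proj}D$. The mirrors whose class has transvection $(ij)$ lie over the divisor $x_i=x_j$, with ramification index 2.

## 3. Proof of Theorem A

The domain $S$ is normal, because a meromorphic function on a manifold that is integral over holomorphic functions is holomorphic. The group $W$ acts faithfully on $S$ with invariants $R$. So $S$ is finite over $R$, of rank $|W|=2903040$.

By (F2), the map from $\widehat B^\circ/\tilde\Gamma$ to the preimage of the stable locus in $\operatorname{Spec}S$ is finite and bimeromorphic. It is therefore an isomorphism. Thus $\widehat B^\circ/\tilde\Gamma$ is open in $\operatorname{Spec}S$, with complement of codimension at least 2.

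By (F3), the multiplicity of $S$ is
$$\frac{2903040\cdot 50}{2\cdot4\cdot6\cdot8\cdot10\cdot12\cdot18}=175 .$$
Since $S_1\ne0$, the function $\dim S_n$ is nondecreasing. Hence
$$\dim S_n\sim175\,n^6/6!\sim\dim T_n.\tag{3.1}$$

*Step 1: $S$ is finite over $T$.* We argue as in Rees's multiplicity criterion. Suppose that $T_1$ vanishes at a point $x\in\operatorname{Proj}S$. Choose $u\in S_d$, with $d>0$, such that $u(x)\neq0$.

Apply Noether normalization to $\operatorname{gr}\mathcal O_x$. For some $a\ge2$ we obtain $v_1,\dots,v_6\in S_{ad}$ such that the $v_i/u^a$ have order one at $x$ and algebraically independent initial forms. A nonzero form of degree $k$ in $u^a,v_1,\dots,v_6$, divided by $u^{ak}$, then has order at most $k$ at $x$.

On the other hand,
$$T_{adk}/u^{ak}=(T_d/u)^{ak}\subset\mathfrak m_x^{2k}.$$
So $\dim S_{adk}-\dim T_{adk}\ge\binom{k+6}{6}$ for $k\geq 1$, contradicting (3.1).

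Therefore $T_1$ has no base point, and $S$ is finite over $T$. By (3.1) it has rank one.

*Step 2: $S=T$.* Let $\mathfrak c\subset T$ be the conductor. Duality for finite maps gives
$$\omega_S=\operatorname{Hom}_T(S,\omega_T)\cong\mathfrak c(-1).$$
It suffices to find a nonzero element of degree 1 in $\omega_S$, since then $1\in\mathfrak c$.

The ring $R$ is Cohen–Macaulay by Hochster–Roberts, and its Hilbert series has degree $-10$. So there is a nonzero 7-form $\eta\in\omega_R$ of degree 10. Let $\Delta\in R_{18}$ be the discriminant, and consider
$$\eta\,\Delta^7\Big/\prod_\Lambda F_\Lambda .$$
Its degree is $10+126-135=1$.

On $\widehat B^\circ/\tilde\Gamma$ this form can have poles only along the nodal divisors. There the map to $\operatorname{Spec}R$ has ramification index 2. So $\eta$ has order at least 1 and $\Delta^7$ has order at least 14. The denominator has order 15 by (F1). The form is therefore regular in codimension one and lies in $\omega_S$.

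Thus $T=S$ is normal. The variety $G=\operatorname{Proj}S$ contains $X^\circ$ as an open set. It is the normalization of $\operatorname{Proj}R$ in $\mathbb C(X)$, which is the definition of the marked GIT compactification in [CGL]. Normality also gives $H^0(G,\mathcal O(n))=T_n$. ∎

## 4. The 36 points

Put $E=T_1^*$ and $P=\operatorname{Sym}T_1=\mathbb C[E]$. Write $S=P/I$.

### 4.1 Expansion along a hyperelliptic mirror

Let $r$ be a generator of one summand of $A_1^2$, so that $H=r^\perp$ is $B_N$. Suppose that another mirror $s^\perp$ meets $H$. Then $r$ and $s$ span a negative definite hermitian plane, so $\langle s,r\rangle^2+\langle s,\rho r\rangle^2<4$. Both inner products are even, so $s\in N$. All norms in $N^*$ are integers, so $s^\perp$ is nodal.

Write vectors of $\widehat B$ as $(\omega',z)$, with $H=\{z=0\}$. The Laurent coefficients in $z$ of a form $F\in T_1$ are holomorphic forms for $\tilde\Gamma_N$. The coefficient of $z^{-2}$ has weight 0, so it is a constant. This defines a nonzero vector $p\in E$. Let $L_p\subset T_1$ be the 14-dimensional space of linear forms vanishing at $p$.

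**Lemma 1.** *Every $F\in L_p$ has an expansion $b(F)z^2+\cdots$. The map $b$ is injective, and its image generates a graded ring isomorphic to $D$. As an $\mathfrak S_8$-module, $L_p$ is $D_1$ up to a character.*

*Proof.* Suppose that $\Lambda$ is not orthogonal to $\alpha_1$, that is, $\Lambda\not\subset A_N$. Then $F_\Lambda=b_\Lambda z^2+\cdots$.

Write $\langle\Lambda,\kappa\rangle=\bar\Lambda\oplus\langle\kappa\rangle$ with $\bar\Lambda\subset A_N$. The quadratic form is linear and nonzero on $\bar\Lambda$. So $\bar\Lambda$ contains exactly four non-isotropic vectors, and they are mutually orthogonal. Their transvections are four commuting transpositions, which form a perfect matching. By $\mathfrak S_8$-symmetry, all matchings occur.

By (F1), the divisor of $b_\Lambda$ is twice the sum of the mirrors of $B_N$ in these four classes. By (F5), the ratio $b_\Lambda/b_{\Lambda'}$ has the same divisor on $\operatorname{Proj}D$ as the ratio of the two matching products. The two ratios are therefore proportional.

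So the $b_\Lambda$ generate a copy of $D$, equivariantly up to a character. In particular they span a 14-dimensional space. Hence these $F_\Lambda$ span $L_p$, and $b$ is injective. ∎

We transport this construction to all hyperelliptic mirrors by $\Gamma$. The proof shows that $L_p$, and hence $\mathbb Cp$, depends only on the class $\alpha_1+u$ of the mirror. Call the resulting vector $p_u$. For $\Lambda\subset A_N$, (F1) gives
$$F_\Lambda(p_u)\ne0\iff u\in\Lambda.\tag{4.1}$$

### 4.2 Equiangularity

Fix a $W$-invariant inner product on the real form of $E$, and put $\ell_v=\langle v,\cdot\rangle$. By Lemma 1, $\mathbb Cp_0$ is the only $\mathfrak S_8$-stable line in $E$, so it is real. We take all $p_u$ to be real unit vectors. From now on the letters $p,r,s$ denote these 36 vectors.

Schur's lemma gives
$$\sum_p\langle p,v\rangle^2=\tfrac{12}5|v|^2.\tag{4.2}$$
The group $W$ is doubly transitive on the 36 classes, since $\mathrm O(A_N)$ is transitive on the 35 nonzero isotropic vectors. Putting $v=r$ in (4.2) therefore gives
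$$\langle p,r\rangle=\varepsilon_{pr}/5,\qquad\varepsilon_{pr}=\pm1\qquad(p\neq r).$$
Such a system of 36 equiangular lines in $\mathbb R^{15}$ is classical [LS].

Put $\varepsilon_{pp}=0$. By (4.2), the matrix $\varepsilon$ has eigenvalues $7$ and $-5$, so $\varepsilon^2=2\varepsilon+35$. Call a triple of distinct points *positive* or *negative* according to the sign of $\varepsilon_{pr}\varepsilon_{rs}\varepsilon_{sp}$. The matrix identity shows that each pair lies in 18 positive and 16 negative triples.

The vector of values of a linear form $F$ lies in the $7$-eigenspace:
$$7F(p)=\sum_r\varepsilon_{pr}F(r).$$
Suppose that $F$ is nonzero at exactly eight points. Applying this equation first where $|F|$ is largest, we find
$$F(r)=\varepsilon_{pr}F(p)\quad\text{for any two distinct points among these eight.}\tag{4.3}$$
In particular, all triples among the eight points are positive.

### 4.3 Leading terms

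For $f\in P_n$ write
$$f=\sum_j\ell_p^{\,n-j}f_{p,j},\qquad f_{p,j}\in\operatorname{Sym}^jL_p.$$
Let $\mathfrak a_p$ be the kernel of $b:\operatorname{Sym}L_p\to D$. By (F5) it is generated by its quadratic part $A_p$. This part is an irreducible 14-dimensional module for the copy of $\mathfrak S_8$ fixing $p$.

Along a mirror belonging to $p$, the form $\ell_p$ has order $-2$. Lemma 1 therefore gives the following.

**Lemma 2.** *If $f\in P_n$ has multiplicity at least $j$ at $p$, then its image in $S_n$ has order at least $4j-2n$ along each mirror belonging to $p$. The order is larger if and only if $f_{p,j}\in\mathfrak a_p$.* ∎

In particular, the leading term at $p$ of a homogeneous element of $I$ lies in $\mathfrak a_p$. So every such element is singular at all 36 points.

### 4.4 A Segre cubic

Put $p=p_0$ and $p'=p_{e_1}$, with signs chosen so that $\varepsilon_{pp'}=1$. Scale $F_1,\dots,F_6$ so that $F_j(p)=1$. Then $F_j(p')=1$ by (4.3). The cubic relation of (F1) is singular at $p$. Hence it is
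$$C=F_1F_2F_3-F_4F_5F_6\in I,$$
and $F_1+F_2+F_3=F_4+F_5+F_6$.

So $C$ is the pullback, by $\pi=(F_1,\dots,F_6)$, of the Segre cubic
$$y_1y_2y_3=y_4y_5y_6\quad\text{in}\quad \mathbb P^4=\{y_1+y_2+y_3=y_4+y_5+y_6\}.$$
Its ten nodes are $(1,\dots,1)$ and the nine points with just two nonzero coordinates $y_i=y_j$, where $i\le3<j$. By (4.1):

* $p$ and $p'$ map to $(1,\dots,1)$;
* the other 18 points $p_u$ with $u\cdot e_1=0$ map in pairs to the other nine nodes;
* the remaining 16 points map to $0$.

By (4.3), these 18 points form positive triples with $p,p'$. So the other 16 form negative triples. By $\mathfrak S_8$-symmetry,
$$(p_0,p_u,p_{u'})\text{ is positive}\iff u\cdot u'=0.\tag{4.4}$$

The term $C_{p,2}$ equals the directional derivative $\partial_pC$, and it is a nonzero element of $A_p$. Irreducibility and symmetry give, at each of the 36 points,
$$A_p=\{\partial_pC':C'\in I_3\}.\tag{4.5}$$
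Consequently the tangent cone of $G$ at $p$ is $\operatorname{Spec}D$.

## 5. Polynomials vanishing at the 36 points

Let $J\subset P$ be the ideal of the 36 points. Let $P(n,m)$ be the space of forms of degree $n$ with multiplicity at least $m$ at all of them. The quadric
$$Q_p(x)=(25\langle p,x\rangle^2-\langle x,x\rangle)/24$$
equals 1 at $p$ and vanishes at the other 35 points. So $P_2=J_2\oplus\bigoplus_p\mathbb CQ_p$, and $J$ is 3-regular. Also $J_1=0$.

**Lemma 3.** *The ideal $J$ is generated by the 84-dimensional space $J_2$.*

*Proof.* By regularity it suffices to show that $J_3=P_1J_2$. Let $\lambda$ be a real functional on $P_3$ that kills $P_1J_2$. Define $v_p\in E$ by $w(v_p)=\lambda(Q_pw)$ for $w\in P_1$. Then
$$\lambda(fw)=\sum_pf(p)\,w(v_p)\qquad(f\in P_2,\ w\in P_1).$$
After subtracting from $\lambda$ a combination of evaluations at the points, we may assume that $v_p\perp p$.

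Sum the identities $\lambda(\ell_r^2\cdot\ell_{v_r})=\lambda(\ell_r\ell_{v_r}\cdot\ell_r)$ over $r$. This gives
$$\tfrac{24}{25}\sum_p|v_p|^2+\tfrac1{25}\Big|\sum_pv_p\Big|^2=\tfrac15\sum_{p\ne r}\varepsilon_{pr}\langle p,v_r\rangle\langle r,v_p\rangle .$$
By Cauchy–Schwarz and (4.2), the right side is at most $\frac{12}{25}\sum|v_p|^2$. So all $v_p$ vanish. The original $\lambda$ is thus a combination of evaluations, and it kills $J_3$. ∎

It follows that the map $d_p:J_2\to L_p$, $q\mapsto q_{p,1}$, is surjective. Its kernel $K_p\subset\operatorname{Sym}^2L_p$ has dimension 70. It contains $A_p$, by (4.5) and because cubics in $I$ are singular at all the points.

**Lemma 4 (interpolation).** *Let $j\ge0$ and $n\ge\max(2,2j+1)$, and let $y\in\operatorname{Sym}^jL_p$. There is $h\in P(n,j)$ with $h_{p,j}=y$ and with $h_{r,j}=0$ for all $r\neq p$.*

*Proof.* For $n\ge2j+2$, take $h$ in $\ell_p^{\,n-2j-2}Q_pJ_2^{\,j}$. The case $n=2j+1$ follows from the case $(n,j)=(3,1)$ on multiplying by $J_2^{\,j-1}$.

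By symmetry and the irreducibility of $L_p$, it now suffices to find one cubic in $J$ that is singular at exactly 35 of the points.

Let $O=\{p_u:u\in\Lambda_1\}$, with signs chosen so that $F_1=1$ on $O$. By (4.3), the Gram matrix of $O$ has diagonal entries $1$ and off-diagonal entries $\frac15$.

For $r\notin O$ consider $\chi_r=(\varepsilon_{ro})_{o\in O}$. By (4.4) it is a character of $\Lambda_1$, up to sign. Its entries sum to $7F_1(r)=0$, so it is an eigenvector of the Gram matrix with eigenvalue $\frac45$.

Let $x\mapsto\bar x$ be the orthogonal projection onto $O^\perp$. For $r,s\notin O$ we get
$$\langle\bar r,\bar s\rangle=\langle r,s\rangle-\tfrac1{20}\,\chi_r\cdot\chi_s,\qquad\chi_r\cdot\chi_s\in\{0,\pm8\}.$$
So $|\bar r|^2=\frac35$, and $\langle\bar r,\bar s\rangle$ is an odd multiple of $\frac15$. By (4.2),
$$\sum_{s\notin O}\langle\bar r,\bar s\rangle^2=\tfrac{36}{25}=\tfrac9{25}+27\cdot\tfrac1{25}.$$
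Hence $\langle\bar r,\bar s\rangle=\pm\frac15$ for $s\neq r$.

The quadric $Q(x)=\langle\bar r,x\rangle^2-\frac1{15}\langle\bar x,\bar x\rangle$ is singular on $O$. It is nonzero at $r$ and vanishes at the other 27 points outside $O$. The cubic $F_1Q$ has the required property. ∎

The next two lemmas treat quartics. Here the equations of $G$ enter.

**Lemma 5.** *For each $p$ we have $Q_pA_p\subset J_2^2+I_4$.*

*Proof.* Use the notation of §4.4 and put $q=\partial_pC=\partial_{p'}C$. By symmetry and the irreducibility of $A_p$, it suffices to treat $Q_pq$.

Work first in $\mathbb P^4$. Let $\mathcal J$ be the 5-dimensional span of the partial derivatives of the Segre cubic. Its pullback lies in $J_2$.

The quadric $y_1y_2$ vanishes at exactly nine nodes, and the ten nodes are projectively equivalent. The quartics $(y_1y_2)^2$ and $y_1y_2\mathcal J$, with their translates, show that singularity at the ten nodes imposes 50 independent conditions on quartics. So the quartics singular at the nodes form a space of dimension $70-50=20$.

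This space contains $\mathcal J^2$ and the 5-dimensional space of multiples of the cubic. The dual variety of the Segre cubic is the Igusa quartic, which lies on no quadric. So $\mathcal J^2$ has dimension 15 modulo the cubic, and these two subspaces span the whole space.

The quartic $y_1y_2\,q$ is singular at all ten nodes. Since $F_1F_2\equiv Q_p+Q_{p'}$ modulo $J_2$, pulling back gives
$$(Q_p+Q_{p'})\,q\in J_2^2+I_4 .$$

Next put $w=\ell_p-\ell_{p'}$. Euler's formula gives, modulo $J_2^2$,
$$3wC=\sum_i(wx_i)\,\partial_iC\equiv\sum_rw(r)\,Q_r\,\partial_rC .$$
The form $w$ vanishes at the 18 points that make a positive triple with $p,p'$. At the 16 negative points we have $\partial_rC=0$. So the last sum is $\frac45(Q_p-Q_{p'})q$, and this also lies in $J_2^2+I_4$. The lemma follows. ∎

**Lemma 6.** *We have $P(4,2)=J_2^2+I_4$.*

*Proof.* By Lemma 3, any $f\in P(4,2)$ is congruent modulo $J_2^2$ to $\sum_pQ_pq_p$ with $q_p\in J_2$. Singularity at $p$ forces $q_p\in K_p$. By Lemma 5 it suffices to prove
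$$Q_pK_p\subset J_2^2+\sum_rQ_rA_r .$$
All these spaces are defined over $\mathbb R$. Let $\lambda$ be a real functional on $P_4$ that kills the right side.

Identify quadrics with symmetric bilinear forms and with symmetric operators, and use the trace inner product. Define quadrics $c_p$ by
$$\langle c_p,g\rangle=\lambda(Q_pg)\quad(g\in J_2),\qquad\langle c_p,Q_r\rangle=\tfrac12\lambda(Q_pQ_r).$$
Then $c_p\perp A_p$, and we must show that $c_p\perp K_p$. For all $f,g\in P_2$,
$$\lambda(fg)=\sum_p\big(f(p)\langle c_p,g\rangle+g(p)\langle c_p,f\rangle\big).$$
Comparing $\ell_v^2\cdot\ell_w^2$ with $\ell_v\ell_w\cdot\ell_v\ell_w$ gives, for all $v,w$,
$$\sum_p\Big(\langle p,v\rangle^2c_p(w,w)+\langle p,w\rangle^2c_p(v,v)-2\langle p,v\rangle\langle p,w\rangle c_p(v,w)\Big)=0.\tag{5.1}$$

*Normalization.* Equation (5.1) has two kinds of trivial solutions:

* $c_p=\ell_p\ell_x$ for one $p$ and any vector $x$, with all other entries zero;
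* $(c_p,c_r)=(\ell_r^2,-\ell_p^2)$ for one pair, with all other entries zero.

In a trivial solution, the entry at each point $s$ is orthogonal to $K_s$. So we may replace $(c_p)$ by its projection orthogonal to all trivial solutions. We then have
$$c_p\,p=0,\qquad c_p(r,r)=c_r(p,p).$$

*A sum of squares.* Put $v=r$ in (5.1). Pair the resulting quadric in $w$ with $c_r$, and sum over $r$:
$$\sum_{p,r}\Big(\langle p,r\rangle^2\langle c_p,c_r\rangle+c_p(r,r)^2-2\langle p,r\rangle\langle c_pr,c_rp\rangle\Big)=0 .$$
The first terms add up to $\frac{24}{25}\sum|c_p|^2+\frac1{25}|\sum c_p|^2$. By (4.2) we have $\sum_{r\neq p}|c_pr|^2=\frac{12}5|c_p|^2$. So the identity reads
$$\tfrac1{25}\Big|\sum_pc_p\Big|^2+\sum_{p,r}c_p(r,r)^2+\tfrac15\sum_{p\ne r}\big|c_pr-\varepsilon_{pr}c_rp\big|^2=0,$$
where the sums run over ordered pairs.

Hence $c_p(r,r)=0$ for all $r$, so $c_p\in K_p$. Also $c_p(r,s)=\varepsilon_{pr}c_r(s,p)$. Applying this rule three times gives $c_p(r,s)=\varepsilon_{pr}\varepsilon_{rs}\varepsilon_{sp}\,c_p(r,s)$. Thus $c_p$ lies in the $\mathfrak S_8$-module
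$$Z_p=\{c\in K_p:\ c(r,s)=0\text{ whenever }(p,r,s)\text{ is negative}\}.$$

*A dimension bound.* Fix $r\ne p$, and let $\mathcal G$ be the Gram matrix of the 16 points $s$ with $(p,r,s)$ negative. Then
$$\operatorname{rank}\mathcal G\ge\frac{(\operatorname{tr}\mathcal G)^2}{\operatorname{tr}\mathcal G^2}=\frac{256}{16+240/25}=10 .$$
The form $\ell_p+\varepsilon_{pr}\ell_r$ vanishes at these 16 points but not at $p$. So together with $p$ they span at least 11 dimensions. For $c\in Z_p$ the vector $cr$ is orthogonal to this span. It therefore lies in a fixed space of dimension at most 4.

Choose a basis $p,r_1,\dots,r_{14}$ of $E$ among the points. An element $c\in Z_p$ is determined by $cr_1,\dots,cr_{13}$, because $cp=0$ and $c(r_{14},r_{14})=0$. So $\dim Z_p\le52$.

The module $K_p\cap A_p^\perp$ has dimension 56, so by (F5) it is irreducible. It therefore meets $Z_p$ only in zero. Hence $c_p=0$. ∎

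**Lemma 7.** *If $n\ge6$ and $1\le m\le\lceil n/2\rceil$, then $P(n,m)=J_2\cdot P(n-2,m-1)$.*

*Proof.* We use induction on $m$. The case $m=1$ is Lemma 3.

Let $m\ge2$ and $f\in P(n,m)$. By induction, $f$ is the image of a tensor $\sum q_i\otimes g_i\in J_2\otimes P(n-2,m-2)$. For each $p$, its leading term $\xi_p=\sum q_i\otimes(g_i)_{p,m-2}$ lies in the kernel of
$$J_2\otimes\operatorname{Sym}^{m-2}L_p\to\operatorname{Sym}^{m-1}L_p,\qquad q\otimes y\mapsto d_pq\cdot y.\tag{5.2}$$
It suffices to find, for each $p$, a syzygy in $J_2\otimes P(n-2,m-2)$ whose leading term is $\xi_p$ at $p$ and zero at the other points. Subtracting these syzygies moves the tensor into $J_2\otimes P(n-2,m-1)$.

Suppose $m=2$. Then $\xi_p\in K_p$, so locally $\xi_p\in\mathfrak m_p^2=\mathfrak m_pJ$. Hence some homogeneous syzygy of $J_2$ has value $\xi_p$ at $p$. Since $J$ is 3-regular, the syzygies are generated by those with entries of degree at most 2. So there is one with quadratic entries and value $\xi_p$. Multiply it by $Q_p\ell_p^{\,n-6}$.

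Suppose $m\ge3$. Since $d_p$ is surjective, the Koszul complex shows that the kernel of (5.2) is spanned by the elements
$$(q\otimes d_pq'-q'\otimes d_pq)\,y,\qquad q,q'\in J_2,\quad y\in\operatorname{Sym}^{m-3}L_p .$$
Those with $q\in K_p$ span $K_p\otimes\operatorname{Sym}^{m-2}L_p$.

We have $n-4\ge\max(2,2(m-3)+1)$. So Lemma 4 gives $h\in P(n-4,m-3)$ with leading term $y$ at $p$ and zero elsewhere. The syzygy $(q\otimes q'-q'\otimes q)h$ has the required leading terms. ∎

## 6. Proofs of Theorems B and C

**The holomorphic forms.** By Theorem A, $M_{2n}\subset S_n=P_n/I_n$. Let $S(n,j)$ be the image of $P(n,j)$ in $S_n$, and put $m=\lceil n/2\rceil$. Lemma 2 gives $S(n,m)\subset M_{2n}$.

Let $0\le j<m$, so that $n\ge2j+1$. By Lemma 2, taking leading terms defines a map
$$\sigma_j:S(n,j)\to\bigoplus_p(\operatorname{Sym}L_p/\mathfrak a_p)_j\cong D_j^{\oplus36}.$$
It kills every holomorphic form in $S(n,j)$, because $4j-2n<0$.

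We claim that $\ker\sigma_j=S(n,j+1)$. This is clear for $j\le1$. Let $j\ge2$, and let $f\in P(n,j)$ have $f_{p,j}\in\mathfrak a_p$ for all $p$. By (4.5),
$$f_{p,j}=\sum_i(\partial_pC_i)\,y_i,\qquad C_i\in I_3,\quad y_i\in\operatorname{Sym}^{j-2}L_p.$$
Since $n-3\ge2(j-2)+2$, Lemma 4 gives $h_i\in P(n-3,j-2)$ with leading term $y_i$ at $p$ and zero elsewhere. Each $C_i$ is singular at all 36 points. So subtracting $\sum C_ih_i\in I$ removes the term $f_{p,j}$ and leaves the other terms $f_{r,j}$ unchanged. Doing this for every $p$ proves the claim.

Induction on $j$ now gives
$$M_{2n}=S(n,\lceil n/2\rceil).\tag{6.1}$$
In particular $M_2=0$. Since $I_2=0$, we also get $M_4=J_2$.

**Dimensions.** For $n\ge2$, each $\sigma_j$ is surjective by Lemma 4. Hence
$$\dim M_{2n}=\dim T_n-36\sum_{j<\lceil n/2\rceil}\dim D_j\qquad(n\ge2).$$
With (F4) and (F5), this is the series of Theorem C. The term $21t$ there corrects the case $n=1$.

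By (F4), the series $\sum_k\dim T_{2k}\,t^k$ has denominator $(1-t)^7$ and numerator
$$1+113t+1702t^2+5223t^3+3606t^4+540t^5+15t^6 .$$
Subtracting $36t(1+8t+22t^2+8t^3+t^4)$ gives the numerator in Theorem B. Its value at $t=1$ is 9760.

**Generation.** By (6.1), Lemma 6 gives $M_8=M_4^2$, and Lemma 7 gives $M_{2n}=M_4M_{2n-4}$ for $n\ge6$. This proves the generation statements in Theorems B and C. Since $X^*=\operatorname{Proj}\bigoplus M_{4k}$ and this ring is normal, Theorem B(1) and Theorem C follow.

**Explicit generators.** The $\mathfrak S_8$-constituents of $J_2$ are $L_p$, $A_p$ and $K_p\cap A_p^\perp$, of dimensions 14, 14 and 56. If $J_2$ were reducible under $\mathrm{Sp}_6(\mathbb F_2)$, it would have an irreducible constituent of dimension 14 or 28. That group has no such representation [At]. So $M_4$ is irreducible, and it is spanned by the orbit of the quadric $q=\partial_pC$ of §4.4.

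In $S[t]$ we have
$$\prod_{i\le3}(t-F_i)-\prod_{j\ge4}(t-F_j)=q\,t.$$
Putting $t=F_4$ gives
$$q=\frac{(F_4-F_1)(F_4-F_2)(F_4-F_3)}{F_4}.$$
For $i\le3$ the intersection $\Lambda_4\cap\Lambda_i$ is a plane. It lies in only two maximal totally isotropic subspaces of $A_N$. So the third $\Lambda$ containing it is not contained in $A_N$, and $F_\Lambda(p)=0$. By (F1), $F_\Lambda$ is a combination of $F_4$ and $F_i$, so it is a multiple of $F_4-F_i$. This proves Theorem B(2).

**The blow-up.** By Lemma 3, the quadrics $J_2=M_4$ define a morphism from the blow-up of $G$ at the 36 points to $\mathbb P^{83}$. It extends $\varphi^{-1}$, and its image is $X^*$.

By §4.4, the exceptional divisor over $p$ is $\operatorname{Proj}D\subset\mathbb P(L_p^*)$. The morphism embeds it through the surjection $d_p:J_2\to L_p$. On a mirror belonging to $p$, each $q\in J_2$ restricts to $b(d_pq)$, up to a common nonzero constant. So the image of the exceptional divisor is the closure of the image of that mirror. This proves Theorem B(3). ∎
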